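\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\br}{2.5D-BR}

\title{Complete Graphs and Boxes in 2.5 Dimensions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A 2.5D box visibility representation (\br{}) draws each vertex of a graph as an axis-aligned box standing on the plane $z=0$, and each edge as a line of sight in the $x$- or $y$-direction. Arleo et al.\ proved that $K_n$ has a \br{} exactly when $n\leq 19$. We give a simpler, self-contained proof. $(i)$ For the upper bound, we observe that among ten boxes on a line, three have a shorter box on each side. This reduces the case analysis for $K_{20}$ to a single blocked line of sight. $(ii)$ For the lower bound, we start from five boxes and apply one extension step four times.
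\end{abstract}

\section{Introduction}

In a \emph{visibility representation} of a graph, the vertices are disjoint geometric objects, and adjacent objects must be joined by an unobstructed segment. A basic question about any such model is how large a complete graph it can represent.

Horizontal bars with vertical lines of sight give only planar graphs~\cite{TT}. Rectangles in the plane with horizontal and vertical lines of sight give at most $6n-20$ edges~\cite{HSV}. Three dimensions allow much more. Axis-aligned rectangles parallel to the $xy$-plane, seeing in the $z$-direction, can represent $K_{22}$~\cite{Bose} but not $K_{51}$~\cite{Stola}. Boxes seeing along all three axes can represent $K_{56}$ but not $K_{184}$~\cite{FM}.

Arleo et al.~\cite{Arleo} introduced \emph{2.5D box visibility representations} (\br{}s), in which the boxes stand on a common plane and look parallel to it. For this model they found the exact answer, $K_{19}$. Their upper bound covers the boxes by two perpendicular lines and shows that five boxes on a line cannot have unimaximal heights. An Erd\H{o}s--Szekeres-type lemma from~\cite{FHW} then limits each line to ten boxes. The longest step is to exclude twenty boxes. For this they determine the mutual position of the four boxes nearest to the crossing of the lines, distinguish two configurations for each of the four half-lines, and follow the resulting height constraints around the crossing. Their lower bound is a drawing of nineteen boxes, verified group by group.

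We keep their first two steps, with short proofs included, and simplify the rest as follows (Section~\ref{se:complete}).

\begin{itemize}
\item We call a box on a line a \emph{peak} if the line carries a shorter box on each side of it. A line has at most three peaks and at most seven other boxes. This one count replaces the subsequence lemma and also disposes of $K_{20}$: twenty boxes would force three peaks on each line, and then one peak hides a box from another.
\item We show that a representation whose boxes can all look out in one direction can be extended by three or four boxes. Applying this once on each side of a symmetric $K_5$ gives $K_{19}$. The resulting layout, with five central boxes and groups of sizes $3,3,4,4$, follows that of~\cite{Arleo}. Our contribution here is the inductive verification, for which only nine rectangles have to be specified.
\end{itemize}

\noindent The only outside fact we use is Helly's theorem on the line: finitely many pairwise intersecting intervals have a common point.

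\section{Preliminaries}\label{se:preliminaries}

We use the model of~\cite{Arleo}. A \emph{box} is a set $r\times[0,h]$, where the \emph{footprint} $r$ is a closed axis-aligned rectangle of positive area and $h>0$ is the \emph{height}. In a collection of disjoint boxes, two boxes \emph{see each other} if they are joined by a segment parallel to the $x$- or $y$-axis that can be thickened to a cylinder meeting the boxes only at its two ends. A \br{} of $K_n$ is a collection of $n$ disjoint boxes any two of which see each other.

We work with the footprints in the plane $z=0$. There the $y$-direction is called \emph{vertical} and points north, and the $x$-direction is called \emph{horizontal} and points east. Visibility has the following description.

\begin{quote}
\textbf{(V)} Boxes $a$ and $b$ see each other if and only if some horizontal or vertical segment joins interior points of their footprints, and every other footprint that it meets belongs to a box shorter than both $a$ and $b$.
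\end{quote}

\noindent To obtain such a segment, project a line of sight and prolong it slightly. For the converse, lift the part between the two footprints to just below the top of the shorter of $a$ and $b$.

We write $x(b)$ and $y(b)$ for the \emph{open} intervals whose product is the interior of the footprint of $b$. A line \emph{stabs} $b$ if it meets this interior. For two boxes $a,b$ of a \br{} of a complete graph, exactly one of $x(a)\cap x(b)$ and $y(a)\cap y(b)$ is nonempty: at least one by~(V), and at most one by disjointness. The segment in~(V) is vertical in the first case and horizontal in the second.

\section{2.5D Box Representations of Complete Graphs}\label{se:complete}

We prove the upper bound first and give the construction afterwards. In Lemmas~\ref{le:cross}--\ref{le:peaks}, we fix a \br{} of a complete graph, and all lines are horizontal or vertical. For the upper bound we break ties between equal heights once and for all, in any way. This preserves the ``only if'' part of~(V), which is the only part needed. (The argument also applies if boxes are allowed to touch.)

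The first lemma is a known fact about pairs of intervals, going back to Gy\'arf\'as and Lehel; see~\cite{GL,KGT}.

\begin{lemma}\label{le:cross}
Some vertical line and some horizontal line together stab every box.
\end{lemma}
\begin{proof}
Call a pair $\{a,b\}$ \emph{stacked} if $y(a)\cap y(b)=\emptyset$. For such a pair, $x(a)\cup x(b)$ is an interval. Any two of these intervals intersect. Otherwise there are stacked pairs $\{a,b\}$ and $\{c,d\}$, with $a$ south of $b$ and $c$ south of $d$, such that $y(b)$ meets $y(c)$ and $y(d)$ meets $y(a)$. This gives
\[
\sup y(a)\leq\inf y(b)<\sup y(c)\leq\inf y(d)<\sup y(a),
\]
which is absurd. By Helly's theorem, one vertical line stabs a member of every stacked pair. The boxes it misses have pairwise intersecting $y$-intervals, so by Helly's theorem again one horizontal line stabs them all.\qed
\end{proof}

Boxes stabbed by a line are always listed in their order along it. A sequence of boxes is \emph{unimaximal} if its heights first increase and then decrease; monotone sequences are included. The next statement is Lemma~4 of~\cite{Arleo}. We prove it by the usual parity argument showing that $K_5$ has no two-page book embedding.

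\begin{lemma}\label{le:five}
No line stabs a unimaximal sequence of five boxes.
\end{lemma}
\begin{proof}
Suppose that the line $x=0$ stabs such a sequence $b_1,\dots,b_5$. For $k\geq i+2$, the boxes $b_i$ and $b_k$ see each other along a vertical segment, with abscissa $x_{ik}\in x(b_i)\cap x(b_k)$. If $i<j<k$, then $b_j$ is not shorter than both $b_i$ and $b_k$, so $x_{ik}\notin x(b_j)$. In particular $x_{ik}\neq0$.

For $i<j<k<m$, the interval $x(b_j)$ contains $0$ and $x_{jm}$ but not $x_{ik}$, while $x(b_k)$ contains $0$ and $x_{ik}$ but not $x_{jm}$. Hence $x_{ik}$ and $x_{jm}$ have opposite signs, since otherwise the one nearer to $0$ would lie in both intervals. The signs of $x_{13},x_{24},x_{35},x_{14},x_{25},x_{13}$ therefore alternate, which is impossible.\qed
\end{proof}

A box $p$ stabbed by a line $\ell$ is a \emph{peak} of $\ell$ if $\ell$ stabs a shorter box somewhere before $p$ and a shorter box somewhere after $p$.

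\begin{lemma}\label{le:peaks}
A line has at most three peaks and stabs at most seven other boxes.
\end{lemma}
\begin{proof}
Suppose that $p_1,p_2,p_3,p_4$ are peaks. Reversing the line if necessary, assume that $p_2$ is taller than $p_3$. Take a box $a$ before $p_1$ and shorter than $p_1$, and a box $b$ after $p_3$ and shorter than $p_3$. Then $a,p_1,p_2,p_3,b$ is unimaximal, contrary to Lemma~\ref{le:five}.

Any stabbed box that is not a peak is shorter than all boxes before it, or shorter than all boxes after it. Each of these two classes is a monotone sequence, so it has at most four members by Lemma~\ref{le:five}. The shortest stabbed box is in both classes, so together they contain at most seven boxes.\qed
\end{proof}

\begin{lemma}\label{le:upper}
If $K_n$ has a \br{}, then $n\leq19$.
\end{lemma}
\begin{proof}
Suppose that $n\geq20$, and take the two lines of Lemma~\ref{le:cross} as coordinate axes. By Lemma~\ref{le:peaks}, each axis stabs exactly ten boxes, three of which are its peaks, and no box is stabbed by both axes. Two peaks of each axis thus lie on the same side of the other axis. After reflections, we have two peaks $p',p$ on the positive $y$-axis and two peaks $q',q$ on the positive $x$-axis, the primed ones being nearer to the origin (Figure~\ref{fi:corner}).

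Exchanging the axes if necessary, assume that $x(p)$ meets $x(q)$. Since $0\in x(p)$, and $x(q')$ lies between $0$ and $x(q)$, we have $x(q')\subseteq x(p)$. Hence $y(q')$ and $y(p)$ are disjoint, and $q'$ is south of $p$ because $0\in y(q')$. As $p$ is a peak, there is a box $s$ north of $p$ and shorter than $p$. Now $q'$ and $s$ can see each other only along a vertical segment, and every such segment crosses the footprint of $p$. This contradicts~(V).\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[->,gray] (-1.2,0)--(3.5,0) node[right]{$x$};
\draw[->,gray] (0,-0.9)--(0,3.3) node[above]{$y$};
\draw[fill=white] (-0.6,0.8) rectangle (0.5,1.3);
\draw[fill=gray!30] (-0.8,1.7) rectangle (2.6,2.1);
\draw[fill=white] (-0.5,2.5) rectangle (1.6,2.9);
\draw[fill=white] (0.9,-0.5) rectangle (1.4,0.6);
\draw[fill=white] (2.1,-0.7) rectangle (2.9,1.2);
\draw[dashed,thick] (1.15,0.45)--(1.15,2.7);
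\node at (0,1.05) {$p'$}; \node at (0,1.9) {$p$}; \node at (0,2.7) {$s$};
\node at (1.15,0) {$q'$}; \node at (2.5,0) {$q$};
\end{tikzpicture}
\caption{If the peak $p$ reaches as far east as $q$, it hides the shorter box $s$ from $q'$.}
\label{fi:corner}
\end{figure}

We turn to the construction. A box is \emph{open to the north} if some northward ray from an interior point of its footprint meets no other footprint. A representation is open to the north if all its boxes are. The other three directions are treated in the same way.

\begin{lemma}\label{le:core}
$K_5$ has a \br{} that is open in all four directions.
\end{lemma}
\begin{proof}
Take a box $c$ of height $1$ on $[-2,2]^2$, and boxes $a_1,\dots,a_4$ of height $2$ on
\[
[-4,1]\times[3,5],\quad [-5,-3]\times[-4,1],\quad
[-1,4]\times[-5,-3],\quad [3,5]\times[-1,4],
\]
as in Figure~\ref{fi:construction}(a). A quarter turn about the origin fixes $c$ and permutes the $a_i$ cyclically. The boxes $a_3,c,a_1$ see one another along $x=0$, and $a_2$ sees $a_1$ along $x=-3.5$. By rotation, all ten pairs see each other. The boxes $c,a_1,a_2,a_3,a_4$ are open to the north along $x=1.5,\ 0,\ -4.5,\ 2.5,\ 4.5$, respectively. Rotation gives the other directions.\qed
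\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.36]
\draw[fill=gray!30] (-2,-2) rectangle (2,2); \node at (0,0) {$c$};
\draw (-4,3) rectangle (1,5);   \node at (-1.5,4) {$a_1$};
\draw (-5,-4) rectangle (-3,1); \node at (-4,-1.5) {$a_2$};
\draw (-1,-5) rectangle (4,-3); \node at (1.5,-4) {$a_3$};
\draw (3,-1) rectangle (5,4);   \node at (4,1.5) {$a_4$};
\node at (0,-6.3) {(a)};
\begin{scope}[shift={(15,-4)}]
\draw[fill=gray!30] (-1,-1) rectangle (1,1); \node at (0,0) {$\Gamma$};
\draw (-4,2) rectangle (1,3); \node at (3.2,2.5) {$w_1$};
\draw (-2,4) rectangle (2,5); \node at (3.2,4.5) {$w_2$};
\draw (-3,6) rectangle (1,7); \node at (3.2,6.5) {$w_3$};
\draw (-4,8) rectangle (2,9); \node at (3.2,8.5) {$w_4$};
\draw[dashed] (-2.5,3)--(-2.5,6) (-3.5,3)--(-3.5,8) (1.5,5)--(1.5,8);
\node at (0,-2.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The five initial boxes. (b) The extension step, with the lines of sight between non-consecutive new boxes dashed.}
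\label{fi:construction}
\end{figure}

\begin{lemma}\label{le:extend}
Let $\Gamma$ be a \br{} of $K_n$ that is open in a direction $D$. Then $\Gamma$ can be extended to a \br{} of
\begin{enumerate}
\item[$(i)$] $K_{n+4}$ that stays open in every direction perpendicular to $D$ in which $\Gamma$ is open;
\item[$(ii)$] $K_{n+3}$ that stays open in every direction other than $D$ in which $\Gamma$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Rotate and rescale the axes so that $D$ is north, all footprints lie in $[-1,1]^2$, and all heights exceed $4$. Add boxes $w_1,\dots,w_4$, where $w_i$ has height $i$, $y(w_i)=(2i,2i+1)$, and
\[
x(w_1)=(-4,1),\quad x(w_2)=(-2,2),\quad x(w_3)=(-3,1),\quad x(w_4)=(-4,2);
\]
see Figure~\ref{fi:construction}(b). The old lines of sight are unaffected. The northward ray of an old box crosses $w_1,\dots,w_4$ in order of increasing height, so by~(V) that box sees all four. Consecutive new boxes see each other along $x=0$. The pairs $w_1w_3$, $w_1w_4$, $w_2w_4$ do so along $x=-2.5,\ -3.5,\ 1.5$, respectively.

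A horizontal line that meets a new footprint meets no other footprint. So the new boxes are open to the east and west, and they block no eastward or westward ray of an old box. This proves~$(i)$.

For~$(ii)$, omit $w_1$. The southward rays of old boxes are unaffected, and $w_2,w_3,w_4$ are open to the south along $x=-1.5,\ -2.5,\ -3.5$, respectively.\qed
\end{proof}

\begin{theorem}[Arleo et al.~\cite{Arleo}]\label{th:complete}
The graph $K_n$ has a \br{} exactly when $n\leq19$.
\end{theorem}
\begin{proof}
Lemma~\ref{le:upper} gives necessity. For sufficiency, start from Lemma~\ref{le:core}. Apply Lemma~\ref{le:extend}$(ii)$ to the north and then to the east. The result is a \br{} of $K_{11}$ that is open to the south and west. Lemma~\ref{le:extend}$(i)$, applied to the south, gives a \br{} of $K_{15}$ that is open to the west. Applying it once more, to the west, gives a \br{} of $K_{19}$. Deleting boxes gives all smaller complete graphs.\qed
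\end{proof}

\section{Open Problems}

Two questions are suggested by the proof. $(i)$ In the representation of $K_{19}$ above, the five initial boxes are the peaks of the two axes, and each axis stabs seven further boxes. Does every \br{} of $K_{19}$ split in this way for some pair of lines? $(ii)$ The bounds for parallel rectangles in~\cite{Bose,Stola} also rest on unimaximal sequences. Can they be improved by counting peaks separately?

\end{document}
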